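\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathsf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}

\title[Degenerate $U$-statistics with arbitrary weights]{Sequential monitoring with degenerate $U$-statistics over the full range of weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boniece, Horv\'ath and Trapani introduced ordinary and Page-type detectors for distributional changes, based on degenerate $U$-statistics, and found their null limits for weight exponents $\beta<1$. We remove the restriction on the weight while assuming, as they do, only independence and a square integrable kernel. An integral test characterises the weights that give a finite limit. At the critical exponent $\beta=1$ we prove a Darling--Erd\H os theorem for every square integrable kernel. Its centring depends on the spectra of truncated operators, and it takes the classical explicit form if and only if the leading eigenfunctions satisfy Einmahl's tail condition. For $\beta>1$ we obtain R\'enyi-type limits. The critical procedure can be calibrated from the training sample with no further assumption, and it detects an early change after a number of observations of order $\log\log m$, where $m$ is the size of that sample.
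\end{abstract}

\maketitle

\section{Introduction}

Let $X_1,X_2,\ldots$ be independent observations, the first $m$ of which are known to have a common distribution $F$. The others arrive one at a time, and after each arrival we must decide whether to reject
\[
H_0:\ X_{m+k}\sim F\quad\text{for all }k\ge1 .
\]

Working in the framework of \citet{csw96}, \citet{bht25} compare the new observations with the old ones through a two-sample $U$-statistic. Their class includes the energy distance and the maximum mean discrepancy. They raise an alarm when the statistic crosses a boundary that behaves like $(k/m)^\beta$ for small $k/m$. Their main theorems give the null limits for $0\le\beta<1$, assuming only that the kernel is square integrable. An early change is then detected with a delay of order $m^{(1-\beta)/(2-\beta)}$, so one would like to take $\beta=1$, where their limit is infinite. A sequel \citep{bht26} allows serial dependence and more general windows. It also has $\beta<1$, and it requires summable eigenvalues and a moment of order greater than $2/(1-\beta)$.

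For partial sums the critical weight is well understood. \citet{de56} found the extreme value limit, and \citet{ein89} showed that it holds if and only if $\E X^2\one\{|X|>t\}=o(1/\log\log t)$. He also showed that a finite variance is enough if truncated variances are used in the norming, and \citet{de18} extended the theory to $\mathbb R^d$. Critical and heavier weights are used for monitoring regressions by \citet{hks07} and \citet{grt24}. For nondegenerate $U$-statistics, which reduce to partial sums, see \citet{csw08} and \citet{dvw22}.

Less is known in the degenerate case. \citet{gklz01} characterise the law of the iterated logarithm. \citet{chl26} approximate a degenerate $U$-statistic of $k$ observations by a Gaussian chaos with almost sure error $o(\log\log k/k)$, whereas an extreme value limit needs accuracy $o(1/k)$. \citet{hs96} study the standardised maximum of the cross sum between two segments, which is a different statistic with a limit of another type. We know of no Darling--Erd\H os theorem for general degenerate kernels.

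\smallskip
\textit{Main contributions of this paper}
\smallskip

We keep the assumptions of \citet{bht25} and treat both the ordinary and the Page-type detector. First, we prove convergence for general weight functions and give a necessary and sufficient condition for the limit to be finite. Second, and this is the main result, we show that for $\beta=1$ the centred statistic always has a Gumbel limit. Third, we determine exactly when the centring has the classical form. For a linear kernel this answers the question of \citet{de18} whether Einmahl's condition is necessary in dimension $d>1$. We also treat $\beta>1$, the detection delay, the retrospective test and the choice of critical values.

The proofs adapt several known devices. Truncating twice and discarding a sparse set of scales goes back to \citet{fel46}, \citet{ein89} and \citet{de18}. We use Lindeberg's method with a smoothed maximum, as in \citet{cha06} and \citet{cck13}. The Gaussian calculations follow the methods of \citet{zol61}, \citet{pic69} and \citet{pit96}. What makes a second moment sufficient is that we never approximate the kernel by one of finite rank at the critical weight. We compare it instead with a chaos having its whole truncated spectrum, with errors that are summable over geometric scales.

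Section \ref{s:setup} describes the procedures, Section \ref{s:main} states the main results, and Section \ref{s:comp} gives complements. Section \ref{s:disc} concludes. The proofs are in the appendices.

\smallskip
\noindent NOTATION. We write $\Rightarrow$ for weak convergence and $a_n\sim b_n$ for $a_n/b_n\to1$. The $Z_\ell$ are independent standard normal variables, the $W_\ell$ are independent Wiener processes, and $\Gamma$ is the gamma function.

\section{Assumptions and monitoring schemes}\label{s:setup}

The following two assumptions are in force throughout.

\begin{assumption}
The $X_i$ are independent random elements of a separable metric space, and $X_1,\ldots,X_m\sim F$.
\end{assumption}

\begin{assumption}
The kernel $h$ is measurable and symmetric, and $\E h^2(X,X')<\infty$ for independent $X,X'\sim F$. Its degenerate part
\[
\bar h(x,y)=h(x,y)-\E h(x,X)-\E h(X,y)+\E h(X,X')
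\]
is not almost everywhere zero.
\end{assumption}

For $0\le r\le k-2$ and $w=k-r$, let
\begin{align*}
U_m(h;r,k)={}&\frac{2}{mw}\sum_{i=1}^m\sum_{r<j\le k}h(X_i,X_{m+j})-\frac1{m(m-1)}\sum_{1\le i\ne j\le m}h(X_i,X_j)\\
&-\frac1{w(w-1)}\sum_{r<i\ne j\le k}h(X_{m+i},X_{m+j}).
\end{align*}
The ordinary and Page-type detectors of \citet{bht25} are
\[
\cD_m^{(1)}(k)=\frac{k^2}{m}|U_m(h;0,k)|,\qquad
\cD_m^{(2)}(k)=\max_{0\le r\le k-2}\frac{(k-r)^2}{m}|U_m(h;r,k)| .
\]
We index them by $\nu\in\{1,2\}$. Let $q:(0,1]\to(0,\infty)$ be continuous, and nondecreasing near zero. We use the boundary
\begin{equation}\label{e:g}
g_m(k)=\Big(1+\frac km\Big)^2q\Big(\frac{k}{m+k}\Big),
\end{equation}
which is theirs when $q(u)=u^\beta$. The horizon $M=M_m$ tends to infinity, and $M=\infty$ is allowed. With critical value $c$, monitoring stops at the first $k<M$ for which $\cD_m^{(\nu)}(k)>cg_m(k)$. We call this time $\tau_m$. An alarm is raised exactly when $c$ is exceeded by
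\[
\cT_m^{(\nu)}=\sup_{2\le k<M}\frac{\cD_m^{(\nu)}(k)}{g_m(k)} .
\]

\section{Main results}\label{s:main}

Let $A$ be the integral operator on $L^2(F)$ with kernel $\bar h$. Its eigenvalues $\lambda_\ell$ are square summable, and we put $\lambda=\max_\ell|\lambda_\ell|>0$. For a square summable sequence $\mu$ and $0\le s\le t$, define
\begin{gather*}
\xi_\mu(s,t)=\sum_\ell\mu_\ell\big\{(W_\ell(t)-W_\ell(s))^2-(t-s)\big\},\\
\Xi^{(1)}_\mu(t)=|\xi_\mu(0,t)|,\qquad \Xi^{(2)}_\mu(t)=\sup_{0\le s\le t}|\xi_\mu(s,t)| .
\end{gather*}
The subscript is omitted when $\mu=(\lambda_\ell)$. With $V_\ell(u,v)=W_\ell(u)-\frac{1-u}{1-v}W_\ell(v)$, let
\[
\cG^{(1)}(u)=\Xi^{(1)}(u),\qquad
\cG^{(2)}(u)=\sup_{0\le v<u}\Big|\sum_\ell\lambda_\ell\big\{V_\ell^2(u,v)-\E V_\ell^2(u,v)\big\}\Big| .
\]

\subsection{Monitoring under $H_0$}

We start with the weights for which no centring is needed. Put
\[
I(q,c)=\int_0^1\exp\Big(-\frac{c\,q(u)}{u}\Big)\frac{du}{u},\qquad c_q=\inf\{c>0:I(q,c)<\infty\},
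\]
with $\inf\emptyset=\infty$. This is the analogue of the integral test of \citet{cchm86}.

\begin{theorem}\label{t:weights}
Assume $H_0$, and let $\nu\in\{1,2\}$.

(i) If $M/m\to a_0\in(0,\infty]$ and $u_0=a_0/(1+a_0)$, with $u_0=1$ when $a_0=\infty$, then
\[
\cT_m^{(\nu)}\Rightarrow\sup_{0<u<u_0}\cG^{(\nu)}(u)/q(u).
\]

(ii) If $M/m\to0$ and \eqref{e:g} is replaced by $g_m(k)=(M/m)q(k/M)$, then
\[
\cT_m^{(\nu)}\Rightarrow\sup_{0<u<1}\Xi^{(\nu)}(u)/q(u).
\]

The convergence is in $[0,\infty]$. In both cases the limit is almost surely finite if $c_q<\infty$, and almost surely infinite if $c_q=\infty$.
\end{theorem}

The choice $q(u)=u^\beta$ with $\beta<1$ recovers the limits in Theorems 3.1 and 3.2 of \citet{bht25}, with one difference. In the short-horizon Page case the training sample drops out, so the limit involves $\Xi^{(2)}$ and not $\cG^{(2)}$. The theorem also covers weights as heavy as $q(u)=u\log\log(e^e/u)$, for which $c_q=1$.

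We turn to $q(u)=u$. Define
\[
H(x)=\frac{\E\bar h^2(x,X)}{\E\bar h^2(X,X')} .
\]
Let $A_t$ be the operator with kernel $\bar h(x,y)\one\{H(x)\le t,\,H(y)\le t\}$. Denote its eigenvalues by $\lambda_\ell(t)$, and put $\zeta_t=\sum_\ell\lambda_\ell(t)(Z_\ell^2-1)$. For large $n$, let $b_n$ be the unique positive solution of $\Lambda_n(b_n)=1$, where
\begin{equation}\label{e:Lambda}
\Lambda_n(x)=\log\log n\int_1^nP\{|\zeta_t|>x\}\frac{dt}{t} .
\end{equation}
Finally, for an i.i.d.\ sequence with distribution $F$, put
\[
Q(r,k)=\sum_{r<i\ne j\le k}\bar h(X_i,X_j),\qquad Y^{(1)}(k)=|Q(0,k)|,\qquad Y^{(2)}(k)=\max_{0\le r<k}|Q(r,k)| .
\]

\begin{theorem}\label{t:gumbel}
Assume $H_0$, and let $\nu\in\{1,2\}$ and $y\in\mathbb R$. As $n\to\infty$, we have $b_n\sim2\lambda\log\log n$ and
\begin{equation}\label{e:DE}
P\Big\{\max_{2\le k\le n}\frac{Y^{(\nu)}(k)}{k}\le b_n+2\lambda y\Big\}\to\exp(-\nu e^{-y}).
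\end{equation}
If $q(u)=u$ and $n=\min(m,M)$, then also
\begin{equation}\label{e:DEmon}
P\big\{\cT_m^{(\nu)}\le b_n+2\lambda y\big\}\to\exp(-\nu e^{-y}).
\end{equation}
\end{theorem}

Open-ended, long-horizon and short-horizon monitoring are all included. Passing from the ordinary to the Page-type detector raises the asymptotic critical value by $2\lambda\log2$.

To describe the explicit centring, let $d_\sigma\ge0$ be the multiplicity of $\sigma\lambda$ as an eigenvalue of $A$, for $\sigma=\pm1$, and let $d=\max(d_1,d_{-1})$. Put
\[
\kappa_\sigma=e^{-d_\sigma/2}\prod_{\ell:\,\sigma\lambda_\ell\ne\lambda}\Big(1-\frac{\sigma\lambda_\ell}{\lambda}\Big)^{-1/2}e^{-\sigma\lambda_\ell/(2\lambda)},\qquad
\kappa=\sum_{\sigma:\,d_\sigma=d}\kappa_\sigma .
\]
The product converges because $\sum\lambda_\ell^2<\infty$. Define
\[
b_n^\circ=2\lambda\Big(\log\log n+\frac d2\log\log\log n+\log\frac{\kappa}{\Gamma(d/2)}\Big).
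\]

\begin{theorem}\label{t:explicit}
We have $b_n-b_n^\circ\to0$, or equivalently \eqref{e:DE} holds with $b_n^\circ$ in place of $b_n$, if and only if
\begin{equation}\label{e:cond}
\E\phi^2(X)\one\{|\phi(X)|>t\}=o(1/\log\log t),\qquad t\to\infty,
\end{equation}
for every eigenfunction $\phi$ of $A$ belonging to an eigenvalue $\sigma\lambda$ with $d_\sigma=d$.
\end{theorem}

Thus every eigenvalue enters the centring, but only finitely many eigenfunctions are subject to a tail condition. For still heavier weights we start monitoring after a short waiting period.

\begin{theorem}\label{t:renyi}
Assume $H_0$. Let $q(u)=u^\beta$ with $\beta>1$, and let $a_m\to\infty$ with $a_m/\min(m,M)\to0$. Then, for $\nu\in\{1,2\}$,
\[
\Big(\frac{a_m}{m}\Big)^{\beta-1}\sup_{a_m\le k<M}\frac{\cD_m^{(\nu)}(k)}{g_m(k)}\Rightarrow\sup_{t\ge1}t^{-\beta}\Xi^{(\nu)}(t)<\infty .
\]
\end{theorem}

\subsection{Monitoring under the alternative}

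Suppose now that $X_{m+k}\sim F$ for $k\le k_*$ and $X_{m+k}\sim F_*$ for $k>k_*$, where $F_*$ is fixed. Put $\mathfrak D=\iint h(x,y)\,d(F-F_*)(x)\,d(F-F_*)(y)$.

\begin{theorem}\label{t:delay}
Let $q(u)=u$ and $n=\min(m,M)$. Assume that $h$ is square integrable under $F\times F_*$ and $F_*\times F_*$, that $\mathfrak D\ne0$, and that $k_*=o(\log\log n)$. Suppose that the possibly random critical values satisfy $c_m/\log\log n\to2\lambda$ in probability. Then, for both detectors,
\[
\frac{\tau_m-k_*}{\log\log n}\to\frac{2\lambda}{|\mathfrak D|}\quad\text{in probability}.
\]
\end{theorem}

The delay for an early change is therefore of order $\log\log m$ at most, instead of the power of $m$ obtained for any $\beta<1$.

\section{Complements and extensions}\label{s:comp}

\subsection{Testing for the stability of the training sample}

Let $\mathfrak R(k)=U_k(h;0,m-k)$, which compares $X_1,\ldots,X_k$ with $X_{k+1},\ldots,X_m$. Theorem 4.2 of \citet{bht25} treats this statistic with weight exponents below one. The exponent one gives the standardisation used by \citet{mj14}.

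\begin{theorem}\label{t:retro}
For every $y\in\mathbb R$,
\[
P\Big\{\max_{2\le k\le m-2}\frac{k(m-k)}{m}|\mathfrak R(k)|\le b_m+2\lambda y\Big\}\to\exp(-2e^{-y}).
\]
\end{theorem}

\subsection{Examples of kernel functions}

\begin{example}
If $H$ is bounded, then so are the eigenfunctions with nonzero eigenvalue, and \eqref{e:cond} holds. This covers bounded kernels. It also covers every square integrable kernel that is a metric, since the triangle inequality then gives $|\bar h(x,y)|\le2\E h(X,y)$. In particular, the explicit centring is valid for the usual energy distance.
\end{example}

The kernel $h(x,y)=\langle x,y\rangle$ shows that \eqref{e:cond} can fail, and it yields the following result.

\begin{corollary}\label{c:euclid}
Let the $X_i$ be i.i.d.\ in $\mathbb R^d$ with mean zero and identity covariance. Put $S_k=X_1+\dots+X_k$ and $L=\log\log n$. Then
\[
P\Big\{\sqrt{2L}\max_{k\le n}\frac{|S_k|}{\sqrt k}-2L-\frac d2\log L+\log\Gamma(d/2)\le y\Big\}\to\exp(-e^{-y})
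\]
for all $y$ if and only if $\E|X|^2\one\{|X|>t\}=o(1/\log\log t)$.
\end{corollary}

The case $d=1$ is due to \citet{ein89}. For general $d$, \citet{de18} proved sufficiency, and necessity with $O$ in place of $o$.

\subsection{On implementation}

The centring $b_n$ is unknown, but it varies so slowly that subsampling \citep{pr94} needs no rescaling. Let $q(u)=u$ and $n=\min(m,M)$. Choose integers $B\to\infty$ with $\log B\le\sqrt{\log n}$, and put $p=\lfloor n/(2B)\rfloor$. Take $B$ disjoint blocks of length $2p$ from the training sample. In each block compute $\cT_p^{(\nu)}$, using the first half for training and the second half for monitoring, with horizon $p$. Let $\hat c$ be the $\lceil(1-\alpha)B\rceil$-th smallest of these values.

\begin{theorem}\label{t:calib}
For $0<\alpha<1$ and $\nu\in\{1,2\}$, we have $\hat c/\log\log n\to2\lambda$ in probability. Under $H_0$, $P\{\cT_m^{(\nu)}>\hat c\}\to\alpha$.
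\end{theorem}

This requires neither \eqref{e:cond} nor knowledge of the multiplicity $d$.

\section{Discussion and conclusions}\label{s:disc}

For independent data, square integrability of the kernel is enough for a null limit theory at every exponent $\beta\ge0$. The tails of the eigenfunctions matter only at $\beta=1$, and there they affect the centring but not the limit law. We have not treated dependent observations or the delay after a late change. We also give no rates of convergence. Darling--Erd\H os limits are typically approached slowly, so the finite-sample accuracy of the calibration remains to be studied.

\appendix

\section{Preliminary lemmas}

Since $U_m(h;r,k)=U_m(\bar h;r,k)$, we assume from now on that $h=\bar h$. Multiplying $h$ by a constant, we also assume that
\[
2\lambda=1 .
\]
We relabel the training sample as $X_1',\ldots,X_m'$ and the monitored observations as $X_1,X_2,\ldots$. The null hypothesis is assumed except in the proof of Theorem \ref{t:delay}. Constants $C,c>0$ may depend on $h$, $F$ and any parameters shown as subscripts.

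For a symmetric kernel $f$, let $\|f\|$ be its $L^2(F\times F)$ norm and $\pi f$ its degenerate part. Define $Q_f(r,k)$ like $Q(r,k)$, with $f$ in place of $h$, and put $Q_f^*(K)=\max_{0\le r\le k\le K}|Q_f(r,k)|$. Empty sums are zero. We often use the bound
\begin{equation}\label{e:mgf}
\log\E e^{\theta\sum\mu_\ell(Z_\ell^2-1)}=\sum_\ell\big\{-\theta\mu_\ell-\tfrac12\log(1-2\theta\mu_\ell)\big\}\le C_\eps\theta^2\sum_\ell\mu_\ell^2,
\end{equation}
valid when $2\theta\mu_\ell\le1-\eps$ for all $\ell$.

The increments of $\xi_\mu$ on $0\le s\le t\le1$ lie in the second Wiener chaos and have variance at most $C(|s-s'|+|t-t'|)\sum\mu_\ell^2$. By hypercontractivity and Kolmogorov's criterion, $\xi_\mu$ has a continuous version whose H\"older norm of order $1/3$ on this set has expectation at most $C(\sum\mu_\ell^2)^{1/2}$. Also, $\xi_\mu(a\,\cdot,a\,\cdot)$ has the same law as $a\xi_\mu$.

\subsection{Maximal inequalities and weak convergence}

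\begin{lemma}\label{l:doob}
Let $f$ be degenerate, let $\psi\ge0$ be convex and let $p>1$. Then
\[
\E\max_{0\le r\le k\le K}\psi(Q_f(r,k))^p\le C_p\E\psi(Q_f(0,K))^p,
\]
and the same holds for $\xi_\mu$. In particular, $\E Q_f^*(K)^2\le CK^2\|f\|^2$. Moreover, for $J\le K$,
\begin{equation}\label{e:start}
\E\max_{0\le r\le J\le k\le K}|Q_f(r,k)-Q_f(J,k)|^2\le CJK\|f\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Each $Q_f(r,\cdot)$ is a martingale, so $\max_r\psi(Q_f(r,k))$ is a submartingale in $k$. Doob's inequality reduces the problem to $k=K$. Next, $Q_f(r,K)$ is a martingale as $r$ decreases, and we apply Doob's inequality again. The same argument applies to $\xi_\mu$ and to the difference in \eqref{e:start}. The second moments follow from orthogonality of the terms belonging to distinct unordered pairs.
\end{proof}

\begin{lemma}\label{l:detector}
Put $\Delta_m(k)=|m\cD_m^{(\nu)}(k)-Y^{(\nu)}(k)|$ and $Q'=\sum_{i\ne j\le m}h(X_i',X_j')$. For $K\ge2$ and $T\ge1$,
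\begin{align}
\E\max_{2\le k\le K}\Delta_m^2(k)&\le C(K+K^3/m+K^4/m^2),\label{e:Delta}\\
\E\sup_{k\ge Tm}\Big|\frac{\cD_m^{(\nu)}(k)}{(1+k/m)^2}-\frac{|Q'|}{m-1}\Big|^2&\le C/T .\label{e:far}
\end{align}
\end{lemma}

\begin{proof}
With $w=k-r$ and $R(r,k)=\sum_{i\le m}\sum_{r<j\le k}h(X_i',X_j)$, we have
\begin{equation}\label{e:decomp}
w^2U_m(h;r,k)=\frac{2w}{m}R(r,k)-\frac{w^2Q'}{m(m-1)}-Q(r,k)-\frac{Q(r,k)}{w-1}.
\end{equation}
Here $\E Q'^2\le Cm^2$, and $\E\max_{r<k\le K}R^2(r,k)\le CmK$ by Doob's inequality.

For the last term, let $W\le K$ be a power of two. Every window $(r,k]\subset(0,K]$ with $W<w\le2W$ lies in one of at most $2K/W$ intervals of length $3W$. Lemma \ref{l:doob} then gives
\begin{equation}\label{e:short}
\E\max_{r+2\le k\le K}\frac{Q^2(r,k)}{(w-1)^2}\le\sum_W\frac{CK}{W}\le CK .
\end{equation}
This proves \eqref{e:Delta}.

If $K/2<k\le K$ and $K\ge m$, the terms in \eqref{e:decomp} not involving $Q'$ contribute to $\cD_m^{(\nu)}(k)/(1+k/m)^2$ a quantity whose maximum has second moment $O(m/K)$. Sum over dyadic $K\ge Tm$ and use $k^2/(m+k)^2=1-O(1/T)$ to obtain \eqref{e:far}.
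\end{proof}

The next lemma is essentially contained in the proofs of Theorems 3.1 and 3.2 of \citet{bht25}.

\begin{lemma}\label{l:fclt}
(a) As $n\to\infty$, $Y^{(\nu)}(\lfloor nt\rfloor)/n\Rightarrow\Xi^{(\nu)}(t)$ in the topology of locally uniform convergence.

(b) If $M/m\to a_0\in(0,\infty]$ and $0<\delta<a_0$, then
\[
\sup_{\delta m\le k<M}\frac{\cD_m^{(\nu)}(k)}{g_m(k)}\Rightarrow\sup_{\delta/(1+\delta)\le u<u_0}\frac{\cG^{(\nu)}(u)}{q(u)}<\infty .
\]
\end{lemma}

\begin{proof}
Suppose first that $h$ has finite rank. Donsker's theorem and the law of large numbers give (a). With \eqref{e:decomp} and \eqref{e:short}, they also show that $m^{-1}w^2U_m(h;\lfloor ms\rfloor,\lfloor mt\rfloor)$ converges weakly, locally uniformly, to
\[
-\sum_\ell\lambda_\ell\Big\{\big(W_\ell(t)-W_\ell(s)-(t-s)Z_\ell\big)^2-(t-s)(1+t-s)\Big\},
\]
with $(Z_\ell)$ independent of $(W_\ell)$. The second moment bounds in the two preceding proofs are proportional to the squared norm of the kernel. Both limits therefore extend to general $h$.

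The process $W_\ell(t)-tZ_\ell$ has the law of $(1+t)W_\ell(t/(1+t))$. Substituting $u=t/(1+t)$ and $v=s/(1+s)$ gives (b) for $a_0<\infty$. If $a_0=\infty$, \eqref{e:far} shows that the supremum is tight, and that extending it beyond $k=Tm$ changes it by a quantity that tends to zero in probability as $T\to\infty$, uniformly in $m$.
\end{proof}

\subsection{Truncation and Gaussian comparison}

Let $f$ be a bounded degenerate kernel with nonzero eigenvalues $\mu_\ell$ and orthonormal eigenfunctions $\varphi_\ell$, which have mean zero. Put $H_f(x)=\E f^2(x,X)$ and
\[
\mathcal L_K(f)=K^{-1/2}\E H_f^{3/2}(X)+K^{-1}\E|f(X,X')|^3 .
\]
With $Z_{i\ell}=W_\ell(i)-W_\ell(i-1)$, the Gaussian counterpart of $Q_f$ is
\begin{equation}\label{e:Qtilde}
\widetilde Q_f(r,k)=\sum_{r<i\ne j\le k}\sum_\ell\mu_\ell Z_{i\ell}Z_{j\ell}=\xi_\mu(r,k)-\sum_{r<i\le k}\xi_\mu(i-1,i).
\end{equation}
We regard $Q_f$ and $\widetilde Q_f$ as vectors indexed by $0\le r<k\le K$.

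\begin{lemma}\label{l:lind}
Let $\Phi$ be twice continuously differentiable. Suppose that the remainder in its second order Taylor expansion, at any point and with any increment $v$, is at most $\Theta\|v\|_\infty^3$ in absolute value. Then
\[
|\E\Phi(Q_f/K)-\E\Phi(\widetilde Q_f/K)|\le C\Theta\mathcal L_K(f).
\]
\end{lemma}

\begin{proof}
Let $\mathbf Z_i=(Z_{i\ell})_\ell$, independent of the data. Extend $f(u,u')=\sum\mu_\ell\varphi_\ell(u)\varphi_\ell(u')$ to Gaussian arguments by setting $\varphi_\ell(\mathbf Z_i)=Z_{i\ell}$; all series converge in $L^2$. We replace the $X_i$ by the $\mathbf Z_i$ one at a time.

At step $i$, let $O_j=\mathbf Z_j$ for $j<i$ and $O_j=X_j$ for $j>i$. The two vectors being compared equal a common function of the $O_j$ plus $v(X_i)$ or $v(\mathbf Z_i)$, where
\[
v(u)_{r,k}=\frac2K\one\{r<i\le k\}\sum_{r<j\le k,\ j\ne i}f(u,O_j).
\]
Given the $O_j$, these two increments have mean zero and the same covariance matrix. The error at step $i$ is thus at most $\Theta(\E\|v(X_i)\|_\infty^3+\E\|v(\mathbf Z_i)\|_\infty^3)$.

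Let $\Sigma(u)=\sum_{j\le K,\,j\ne i}f(u,O_j)$. Conditioning on $u$ and using Doob's inequality gives $\E\|v(u)\|_\infty^3\le CK^{-3}\E|\Sigma(u)|^3$ for both choices of $u$. Given the $O_j$, the variable $\Sigma(\mathbf Z_i)$ is Gaussian with the same variance as $\Sigma(X_i)$. Hence $\E|\Sigma(\mathbf Z_i)|^3\le C\E|\Sigma(X_i)|^3$. Finally, Rosenthal's inequality conditionally on $X_i$, together with $\E|f(X_i,\mathbf Z_j)|^3=C\E H_f^{3/2}$, gives
\[
\E|\Sigma(X_i)|^3\le C\big(K^{3/2}\E H_f^{3/2}+K\E|f|^3\big).
\]
Summing over $i\le K$ proves the lemma.
\end{proof}

Define
\[
h_{s,t}(x,y)=h(x,y)\one\{H(x)\le s,\ H(y)\le s,\ |h(x,y)|\le t\},\qquad h_K=h_{K,K}.
\]
We have $H_{\pi f}^{1/2}\le H_f^{1/2}+\E H_f^{1/2}$ and $\E|\pi f|^3\le64\E|f|^3$. So every symmetric $f$ with $|f|\le|h_{s,t}|$ satisfies
\begin{equation}\label{e:lyap}
\mathcal L_K(\pi f)\le CK^{-1/2}\E H^{3/2}\one\{H\le s\}+CK^{-1}\E|h|^3\one\{|h|\le t\}.
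\end{equation}
When $s=t=K$, the right side is at most $C\rho(K)$, where
\[
\rho(K)=K\E\min\{1,(H/K)^{3/2}\}+K^2\E\min\{|h|/K,\ |h|^3/K^3\}.
\]
The value of $\rho$ changes by a bounded factor when $K$ does. Summing geometric series inside the expectations gives, for every $\theta>1$,
\begin{equation}\label{e:summable}
\sum_{j\ge0}\rho(\theta^j)\le C_\theta(\E H+\E h^2)<\infty .
\end{equation}

\begin{lemma}\label{l:tail}
Let $0<\eps<1$, $y>0$ and $K\ge2$. Let $f$ be symmetric with $|f|\le|h_K|$. Then
\begin{align}
P\{Q^*_{h-\pi h_K}(K)>\eps K\}&\le C_\eps\rho(K),\label{e:t1}\\
P\{Q^*_{\pi f}(K)>\eps K\}&\le C_\eps(\|f\|^3+\rho(K)),\label{e:t2}\\
P\{Q^*_h(K)>yK\}\le P\Big\{\max_{K/2<k\le K}\frac{Y^{(2)}(k)}{k}>y\Big\}&+P\{Q^*_h(\lfloor K/2\rfloor)>yK\},\notag
\end{align}
and each of the first two probabilities in the last line is at most
\begin{equation}\label{e:t3}
C_\eps\big(e^{-(1-\eps)y}+\rho(K)\big).
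\end{equation}
\end{lemma}

\begin{proof}
Outside an event of probability at most $KP\{H>K\}+K^2P\{|h|>K\}\le\rho(K)$, we have $Q_h=Q_{h_K}$ on all windows in $(0,K]$. Put $g(x)=\E h_K(x,X)$. Then
\[
K^{-1}Q^*_{h_K-\pi h_K}(K)\le4\max_{k\le K}\Big|\sum_{i\le k}(g(X_i)-\E g)\Big|+K|\E g| .
\]
Let $E=\{H\le K\}$. By degeneracy, $g=g_1+g_2$ with
\[
g_1(x)=-\one_E(x)\int_{E^c}h(x,y)\,dF(y),\qquad \E|g_2|\le\E|h|\one\{|h|>K\}\le\rho(K)/K .
\]
Degeneracy also gives $\E g_1=\iint_{E^c\times E^c}h\,dF\,dF$. By the Cauchy--Schwarz inequality, both $\E g_1^2$ and $|\E g_1|$ are at most $CF(E^c)\le C\rho(K)/K$. Kolmogorov's inequality for $g_1$ and Markov's inequality for $g_2$ now prove \eqref{e:t1}.

For $a\ge0$, apply Lemma \ref{l:doob} with $\psi(z)=(|z|/K-a)_+$ and $p=3$. Then apply Lemma \ref{l:lind} and \eqref{e:lyap}. This gives
\begin{equation}\label{e:cubic}
\E\big(Q^*_{\pi f}(K)/K-a\big)_+^3\le C\E\big(|\widetilde Q_{\pi f}(0,K)|/K-a\big)_+^3+C\rho(K).
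\end{equation}
The variable $\widetilde Q_{\pi f}(0,K)/K$ is a centred Gaussian quadratic form. Its coefficients are $\mu_\ell(K-1)/K$, once each, and $-\mu_\ell/K$, $K-1$ times each. Their squares sum to at most $\|f\|^2$. Taking $a=0$ and using \eqref{e:mgf} proves \eqref{e:t2}.

For $f=h_K$, we have $\pi h_K\to h$ in $L^2$. The coefficients are therefore at most $1/2+o(1)$ in absolute value. Take $a=y-2$ in \eqref{e:cubic}, and use \eqref{e:mgf} and \eqref{e:t1}. This bounds $P\{Q_h^*(K)>yK\}$ by \eqref{e:t3} for $y\ge2$ and large $K$. The other cases are absorbed in $C_\eps$, since $\rho(K)>0$.

The unnumbered inequality follows by splitting the range of $k$ at $K/2$. To bound the maximum over $(K/2,K]$, cover this range by boundedly many ranges $(K'/(1+\eps),K']$ with $K/2<K'\le K$. Apply the bound just proved to each $K'$, and rename $\eps$.
\end{proof}

\subsection{Extremes of the Gaussian chaos}

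In this subsection, $\mu=\mu^{(n)}$ is the eigenvalue sequence of a self-adjoint operator converging to $A$ in Hilbert--Schmidt norm, and $x=x_n\to\infty$. Both sequences are arbitrary, so the results hold uniformly over families of such sequences. By Weyl's inequality the ordered positive and negative eigenvalues converge. Their sums of squares also converge, so $\mu\to(\lambda_\ell)$ in $\ell^2$ under a suitable ordering.

Write
\[
\zeta=\sum\mu_\ell(Z_\ell^2-1),\qquad\eta=4\sum\mu_\ell^2Z_\ell^2,\qquad\Psi(x)=P\{|\zeta|>x\}.
\]
By \eqref{e:mgf}, there is a constant $C_0$ such that
\begin{equation}\label{e:eta}
P\{\eta>C_0x\}\le Ce^{-3x}.
\end{equation}

\begin{lemma}\label{l:zol}
(a) Suppose $d_\sigma\ge1$. Let $\mu_1^\sigma\ge\dots\ge\mu^\sigma_{d_\sigma}$ be the largest terms of $\sigma\mu$. Let $\omega$ be uniform on the unit sphere of $\mathbb R^{d_\sigma}$, and put $a_\sigma=2\sum_{\ell\le d_\sigma}\mu_\ell^\sigma\omega_\ell^2$. Then
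\[
P\{\sigma\zeta>x\}\sim\frac{\kappa_\sigma}{\Gamma(d_\sigma/2)}x^{d_\sigma/2-1}\E e^{-x/a_\sigma}.
\]
If $d_\sigma=0$, this probability is $O(e^{-(1+c)x})$.

(b) We have $\Psi(x)=e^{-(1+o(1))x}$, and $\Psi(x+y)/\Psi(x)\to e^{-y}$ for fixed $y$. For large $n$ and all $y\ge0$,
\[
\Psi(x+y)\le Ce^{-y/2}\Psi(x),\qquad\Psi(x-y)\le Ce^{2y}\Psi(x).
\]

(c) Conditionally on $|\zeta|>x$, $\eta/x\to2$ in probability.
\end{lemma}

\begin{proof}
The case $d_\sigma=0$ follows from \eqref{e:mgf}. Otherwise, polar coordinates for the $d_\sigma$ leading normal variables give $\sigma\zeta=a_\sigma\chi+R$. Here $\chi$, $\omega$ and $R$ are independent, and $\chi$ has the gamma distribution with shape $d_\sigma/2$. Moreover, $a_\sigma\to1$ uniformly in $\omega$. The variable $R$ converges in $L^2$ to a variable $R_\infty$ with $\E e^{R_\infty}=\kappa_\sigma$. Since $A$ has a spectral gap, \eqref{e:mgf} shows that $\E e^{(1+2\eps)R_+}$ is bounded for some $\eps>0$.

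We have $P\{\chi>z\}\sim z^{d_\sigma/2-1}e^{-z}/\Gamma(d_\sigma/2)$. Hence the ratio
\[
\frac{P\{\chi>(x-r)/a_\sigma\mid\omega\}}{P\{\chi>x/a_\sigma\mid\omega\}}
\]
tends to $e^r$, uniformly in $\omega$ and locally uniformly in $r$. It is also at most $Ce^{(1+\eps)r_+}$. Uniform integrability proves (a), and the two limits in (b) follow.

Since the sequences are arbitrary, there is $z_0$ such that $e^{-2}\le\Psi(z+1)/\Psi(z)\le e^{-1/2}$ for all $z\ge z_0$ and large $n$. Also, $\Psi(z_0)$ stays bounded away from zero. Iterating proves the rest of (b).

For (c), condition on $\sigma\zeta>x$, where $d_\sigma\ge1$. The conditional law of the non-leading coordinates has density at most $Ce^{(1+\eps)R_+}$ with respect to their unconditional law. These densities are uniformly integrable. Thus $R$ and the non-leading part of $\eta$ remain tight. By (a), $\sigma\zeta-x$ is tight too. The leading part of $\eta$ equals $(2+o(1))(\sigma\zeta-R)$, which proves (c).
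\end{proof}

Lemmas \ref{l:doob} and \ref{l:zol}(b) imply that
\begin{equation}\label{e:suptail}
P\Big\{\sup_{0\le s\le t\le1}|\xi_\mu(s,t)|>x\Big\}\le C\E(|\zeta|-x+1)_+^2\le C\Psi(x).
\end{equation}
By Lemma \ref{l:doob} and \eqref{e:mgf}, this supremum also has a bounded exponential moment of some positive order.

\begin{lemma}\label{l:local}
Fix $S\ge0$, $V>0$ and nonempty compact sets $\mathcal U\subset[0,S]$ and $\mathcal V\subset[0,V]$. Then
\[
\frac1{\Psi(x)}P\big\{|\xi_\mu(u/x,e^{v/x})|>xe^{v/x}\text{ for some }u\in\mathcal U,\ v\in\mathcal V\big\}\to\mathcal P(\mathcal U)\mathcal H(\mathcal V),
\]
where, for a Wiener process $W$,
\[
\mathcal P(\mathcal U)=e^{-S}\E\max_{u\in\mathcal U}e^{\sqrt2W(S-u)},\qquad\mathcal H(\mathcal V)=\E\max_{v\in\mathcal V}e^{\sqrt2W(v)-v}.
\]
\end{lemma}

\begin{proof}
Let $\vartheta=1-S/x$, and form $\zeta$ and $\eta$ from $Z_\ell=(W_\ell(1)-W_\ell(S/x))/\sqrt\vartheta$. Expanding the squares, with $t=e^{v/x}$, gives
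\begin{equation}\label{e:expand}
\xi_\mu(u/x,t)=\vartheta\zeta+\sqrt{\vartheta\eta/x}\,\big\{B_1(x(t-1))+B_2(S-u)\big\}+\xi'(u,v).
\end{equation}
Given $(Z_\ell)$, the processes $B_1$ and $B_2$ are independent Wiener processes. The term $\xi'$ is the chaos formed from the increments over $[u/x,S/x]$ and $[1,t]$, so it is independent of $(Z_\ell)$. Joining these two time intervals and rescaling shows that $x\sup|\xi'|$ has a bounded exponential moment of some positive order.

Fix $y>0$, write $|\zeta|=x+z$, and condition on $z>-y$. By Lemma \ref{l:zol}, $z+y$ is asymptotically standard exponential and $\eta/x\to2$. Also $\vartheta|\zeta|=x+z-S+o_P(1)$ and $xt=x+v+o(1)$. We use \eqref{e:expand} and the symmetry of $(B_1,B_2)$. The contribution of $\{z>-y\}$ to the ratio in the lemma tends to
\[
\int_{-y}^\infty e^{-z}P\Big\{z-S+\max_{\mathcal U\times\mathcal V}\big(\sqrt2B_1(v)-v+\sqrt2B_2(S-u)\big)>0\Big\}dz .
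\]
As $y\to\infty$, this tends to $\mathcal P(\mathcal U)\mathcal H(\mathcal V)$.

It remains to bound the contribution of $z\le-y$, for integer $y$. By \eqref{e:eta}, we may assume $\eta\le C_0x$. If $-l-1<z\le-l$, an exceedance requires the sum of the last two terms in \eqref{e:expand} to exceed $l$ in absolute value somewhere. Given $(Z_\ell)$, this has probability at most $C_{S,V}e^{-3l}$ for large $n$. By Lemma \ref{l:zol}(b), the total contribution is at most $C_{S,V}\sum_{l\ge y}e^{2l}e^{-3l}$, which tends to zero as $y\to\infty$.
\end{proof}

\begin{lemma}\label{l:gauss}
There is $\gamma_0>0$ such that, if $1\le T=T_n\le e^{\gamma_0x}$ and $\nu\in\{1,2\}$, then
\[
P\Big\{\sup_{1\le t\le e^T}\Xi_\mu^{(\nu)}(t)/t>x\Big\}\sim\nu Tx\Psi(x).
\]
\end{lemma}

\begin{proof}
Call this probability $p_n$. For $\nu=1$ take $S=0$, so that $\mathcal P(\{0\})=1$. For $\nu=2$ take $S$ to be a large integer. By the reflection principle,
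\[
\mathcal P([0,S])=2P\{Z_1\le\sqrt{2S}\}\to2,\qquad S\to\infty .
\]
We also use the classical fact that $\mathcal H([0,V])/V\to1$ as $V\to\infty$, that is, the Pickands constant of Brownian motion equals one \citep{pic69,pit96}. For an integer $V$, divide the range of $\log t$ into blocks of length $V/x$. By scaling, all blocks have the same exceedance probability.

\emph{Upper bound.} In the first block, Lemma \ref{l:local} handles $s\le S/x$. For $\nu=2$ and $s>S/x$, split the block into the $V$ ranges $t'\le t\le t'e^{1/x}$. By \eqref{e:suptail} and scaling, each contributes at most
\[
C\Psi\Big(\frac{xt'}{t'e^{1/x}-S/x}\Big)\le C\Psi(x+S-3)\le Ce^{-S/2}\Psi(x)
\]
for large $n$. Add up the $\lceil Tx/V\rceil$ blocks. Letting $n$, then $V$, then $S$ tend to infinity gives $\limsup p_n/(Tx\Psi(x))\le\nu$.

\emph{Two points.} Let $t_1<t_2$, $s_i\le St_i/x$ and $\Delta=\log(t_2/t_1)$. We claim that
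\begin{equation}\label{e:pair}
P\{|\xi_\mu(s_i,t_i)|>xt_i,\ i=1,2\}\le C_S\Psi(x)e^{-cx\min(\Delta,1)},
\end{equation}
where $c$ does not depend on $S$.

The standardised increments of $W_\ell$ over the two intervals can be written as $Z_\ell$ and $\sqrt{1-\varsigma}Z_\ell+\sqrt\varsigma Z_\ell'$, with independent standard normal $Z'_\ell$. Their squared correlation satisfies $1-\varsigma\le(t_1-s_1)/(t_2-s_2)$. Hence $\varsigma\ge\frac12\min(\Delta,1)-2S/x$. Let $\zeta'$ be formed from the $Z'_\ell$. The event in \eqref{e:pair} implies $|\zeta|>x$ and
\[
\Big|(1-\varsigma)\zeta+\varsigma\zeta'+2\sqrt{\varsigma(1-\varsigma)}\sum\mu_\ell Z_\ell Z'_\ell\Big|>x .
\]
The event $|\zeta|>(1+\varsigma/2)x$ has probability at most $C\Psi(x)e^{-\varsigma x/4}$. Outside it, we must have $|\zeta'|>x/4$ or $2|\sum\mu_\ell Z_\ell Z_\ell'|>\sqrt\varsigma\,x/4$. Given $(Z_\ell)$ with $\eta\le C_0x$, these events have probability at most $Ce^{-c\varsigma x}$. Together with \eqref{e:eta}, this proves \eqref{e:pair}.

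\emph{Lower bound.} Let $1/\delta$ be an integer. In each complete block, keep only the rescaled grid given by $\mathcal U_\delta=\{0,\delta,\ldots,S\}$ and $\mathcal V_\delta=\{\delta,2\delta,\ldots,V\}$. Consider pairs consisting of a grid point in a given block and one in a later block. For each $l\ge1$, at most $C_{S,\delta}\min(l,V)$ such pairs have $x\Delta=l\delta$. By \eqref{e:pair}, their probabilities add up to at most
\[
C_{S,\delta}\Psi(x)\Big(\sum_{l\ge1}le^{-cl\delta}+VTxe^{-cx}\Big).
\]
Take $\gamma_0=c/2$. Bonferroni's inequality and Lemma \ref{l:local} give
\[
\liminf\frac{p_n}{Tx\Psi(x)}\ge\frac{\mathcal P(\mathcal U_\delta)\mathcal H(\mathcal V_\delta)-C_{S,\delta}}{V}.
\]
Split $[0,V]$ into unit intervals. Independence of increments and $\E e^{\sqrt2W(v)-v}=1$ show that
\[
\mathcal H([0,V])-\mathcal H(\mathcal V_\delta)\le V\big\{\mathcal H([0,1])-\mathcal H(\{\delta,2\delta,\ldots,1\})\big\}.
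\]
The expression in braces tends to zero with $\delta$, and $\mathcal P(\mathcal U_\delta)\to\mathcal P([0,S])$. Letting $V\to\infty$, then $\delta\to0$, and then $S\to\infty$ if $\nu=2$, completes the proof.
\end{proof}

\section{Main proofs}

\begin{proof}[Proof of Theorem \ref{t:weights}]
Let $n=m$ in case (i) and $n=M$ in case (ii). Let $\mathcal S$ be the asserted limit. By Lemma \ref{l:fclt}, together with \eqref{e:Delta} in case (ii), the supremum over $k\ge\delta n$ converges weakly to a finite variable $\mathcal S_\delta$. Moreover, $\mathcal S_\delta\uparrow\mathcal S$ as $\delta\downarrow0$. We shall prove that
\begin{gather}
\lim_{\delta\to0}\limsup_{m\to\infty}P\Big\{\max_{2\le k\le\delta n}\cD_m^{(\nu)}(k)/g_m(k)>x\Big\}=0\quad\text{for }x>c_q,\label{e:small}\\
\mathcal S\ge c_q\quad\text{almost surely}.\label{e:lower}
\end{gather}
These two facts imply the theorem. Indeed, $\liminf P\{\cT_m^{(\nu)}>x\}\ge P\{\mathcal S>x\}$ for every $x$, and the right side equals one for $x<c_q$. For $x>c_q$, \eqref{e:small} gives $\limsup P\{\cT_m^{(\nu)}>x\}\le P\{\mathcal S\ge x\}$. If $c_q<\infty$, then \eqref{e:small} also shows that $\cT_m^{(\nu)}$ is tight, so $\mathcal S$ is finite.

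\emph{Proof of \eqref{e:small}.} For $\theta>1$ and small $u$, monotonicity of $q$ gives
\begin{equation}\label{e:intcomp}
e^{-cq(u)/u}\log\theta\le\int_{u/\theta}^ue^{-(c/\theta)q(v)/v}\frac{dv}{v}.
\end{equation}
In particular, $c_q<\infty$ implies $q(u)/u\to\infty$ as $u\to0$. So any fixed range $k\le\theta^{j_0}$ contributes $o_P(1)$.

Choose $x'<x$, $\eps>0$ and $\theta>1$ with $(1-\eps)\theta^{-3}x'>c_q$. Take $\delta<\theta-1$ small, and put $u_j=\theta^{j-2}/n$. If $\theta^{j-1}<k\le\theta^j$ and $k\le\delta n$, then
\[
mg_m(k)\ge nq(u_j)=\theta^{j-2}q(u_j)/u_j\ge\theta^{j-2}.
\]
By \eqref{e:Delta}, the maximum of $\Delta_m(k)/(mg_m(k))$ over $\theta^{j_0}<k\le\delta n$ has second moment at most $C_\theta(\theta^{-j_0}+\delta)$. By the bound \eqref{e:t3} for $Q_h^*$ and by \eqref{e:intcomp}, the probability that $Y^{(\nu)}(k)>x'mg_m(k)$ somewhere in this range is at most
\[
C_{\eps,\theta}\int_0^\delta\exp\Big(-(1-\eps)\theta^{-3}x'\frac{q(v)}{v}\Big)\frac{dv}{v}+C_{\eps,\theta}\sum_{j>j_0}\rho(\theta^j).
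\]
Let $j_0\to\infty$ and $\delta\to0$, using \eqref{e:summable}.

\emph{Proof of \eqref{e:lower}.} Both limit processes dominate $|\xi(0,u)|$. Changing the sign of $h$ if necessary, write $\xi(0,u)=W_1^2(u)/2+\xi'(u)$. Here $\xi'$ is independent of $W_1$, and the law of $\xi'(u)/u$ does not depend on $u$.

Let $0<c<c_1<c_q$, and choose $\theta$ so large that $c/(1-1/\theta)<c_1$. Choose an integer $p$ with $c_1\theta^{1/p}<c_q$. Comparing the divergent integral $I(q,c_1\theta^{1/p})$ with a sum shows that $\sum e^{-c_1q(u)/u}$ diverges along the points $u=\theta^{-l/p}$. It therefore diverges along one residue class of $l$ modulo $p$, that is, along a sequence $u_j=a\theta^{-j}$. Consequently, for every $b>0$, the probabilities
\[
p_j=P\big\{(W_1(u_j)-W_1(u_{j+1}))^2/2>cq(u_j)+bu_j\big\}
\]
have an infinite sum.

Let $E_j=\{\xi'(u_j)\ge-bu_j\}$. The probability $P(E_j^c)=\eps_b$ does not depend on $j$, and it tends to zero as $b\to\infty$. For the event $\Omega_K=\{\sum p_j\one_{E_j}\le K\}$ we have $K\ge\sum p_j(P(\Omega_K)-\eps_b)$. Hence $P(\Omega_K)\le\eps_b$, and $\sum p_j\one_{E_j}=\infty$ with probability at least $1-\eps_b$.

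Shifting a centred normal variable cannot decrease its two-sided tail. Conditioning on $\xi'$, and then successively on the past of $W_1$, we obtain
\[
P\{\xi(0,u_j)\le cq(u_j)\text{ for }J\le j\le J'\mid\xi'\}\le\prod_{j=J}^{J'}(1-p_j\one_{E_j}).
\]
Thus $\xi(0,u_j)>cq(u_j)$ infinitely often with probability at least $1-\eps_b$. Let $b\to\infty$ and $c\uparrow c_q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:gumbel}]
Put $N=\log n$ and $L=\log N$.

\emph{Step 1: the centring.} The operator and Hilbert--Schmidt norms of $A_t$ do not exceed those of $A$. Hence, by \eqref{e:mgf},
\begin{equation}\label{e:crude}
P\{|\zeta_t|>x\}\le C_\eps e^{-(1-\eps)x}\qquad\text{for all }t\ge1,\ x>0 .
\end{equation}
Also $A_t\to A$ in Hilbert--Schmidt norm, so Lemma \ref{l:zol} applies uniformly for $t\ge e^{\sqrt N}$. These two facts give $b_n\sim L$.

If $x\sim L$, then \eqref{e:crude} shows that a set of $t$ of logarithmic measure $O(N^{1-c})$ contributes $o(1)$ to $\Lambda_n(x)$. We may therefore discard $t<e^{\sqrt N}$, and Lemma \ref{l:zol}(b) gives
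\begin{equation}\label{e:Lshift}
\Lambda_n(b_n+y)\to e^{-y}\qquad\text{for every }y .
\end{equation}
In Steps 2 to 5, $x=b_n+y$.

\emph{Step 2: discarding a sparse set of scales.} Let
\[
\gamma=\min(\gamma_0/2,1/10),\qquad D=\lfloor N^\gamma\rfloor,\qquad G=\lceil4L\rceil,\qquad K_j=2^{jD}.
\]
For $j\ge10$, put $I_j=(2^GK_j,K_{j+1}]$ and
\[
v_j=\E H\one\{K_{j-7}<H\le K_{j+1}\}+\E h^2\one\{K_{j-6}<|h|\le K_{j+1}\}.
\]
Then $\sum_jv_j\le C$. Call $j\ge10$ \emph{good} if $K_{j+1}\le n$ and $v_j\le N^{-1/2}$. The part of $(1,n]$ outside the good intervals $I_j$ is covered by
\[
O(D+DN^{1/2}+NG/D)=O(N^{1-\gamma/2})
\]
dyadic ranges $(K/2,K]$. By Step 1, it contributes $o(1)$ to $\Lambda_n(x)$.

By \eqref{e:t3}, the probability that $Y^{(\nu)}(k)/k>x$ for some $k>2^{l_0}$ in this part is at most
\[
C_\eps N^{1-\gamma/2}e^{-(1-\eps)x}+C_\eps\sum_{l>l_0}\rho(2^l).
\]
Take $\eps<\gamma/2$. The first term tends to zero, and the second is small for large $l_0$ by \eqref{e:summable}. The range $k\le2^{l_0}$ contributes $O_P(1)$ to the maximum. Thus only the good intervals matter.

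\emph{Step 3: one truncation on each good interval.} Let $f_j=h_{K_{j-7},K_{j-6}}$. For dyadic $K\in(K_j,K_{j+1}]$, write
\[
h-\pi f_j=(h-\pi h_K)+\pi(h_K-f_j).
\]
We have $|h_K-f_j|\le|h_K|$ and $\|h_K-f_j\|^2\le Cv_j$. By \eqref{e:t1} and \eqref{e:t2}, the probability that $|Q_{h-\pi f_j}(r,k)|>\eps k$ for some good $j$, some $k\in I_j$ and some $r<k$ is at most
\[
C_\eps\sum_{l>10D}\rho(2^l)+C_\eps D\sum_{j\text{ good}}v_j^{3/2}\le o(1)+C_\eps DN^{-1/4}=o(1).
\]
We may therefore replace the maximum over $I_j$ by
\[
\cM_j=\max_{k\in I_j}\max_r|Q_{\pi f_j}(r,k)|/k,
\]
where $r=0$ if $\nu=1$, and $0\le r<k$ if $\nu=2$.

Let $\cM_j^\circ$ be the same maximum with $r$ replaced by $\max(r,K_j)$. It depends only on the $X_i$ with $K_j<i\le K_{j+1}$, so the $\cM_j^\circ$ are independent. Applying \eqref{e:start} on the dyadic ranges in $I_j$ gives
\begin{equation}\label{e:indep}
P\{|\cM_j-\cM_j^\circ|>\eps\}\le C_\eps2^{-G}\le C_\eps N^{-2}.
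\end{equation}
There are $O(N)$ good indices. It thus suffices to find the limit of $P\{\max_{j\text{ good}}\cM_j^\circ\le x\}$.

\emph{Step 4: Gaussian comparison.} Fix a good $j$ and put $K=K_{j+1}$. By \eqref{e:lyap},
\[
\mathcal L_K(\pi f_j)\le C(K_{j-7}/K)^{1/2}+CK_{j-6}/K\le C2^{-4D}.
\]
As a function of $z=Q_{\pi f_j}/K$, the variable $\cM_j$ is a maximum of at most $2K^2$ linear forms $l_a(z)=\pm(K/k)z_{r,k}$, where $K/k\le2^D$. The function
\[
\theta^{-1}\log\sum_ae^{\theta l_a(z)},\qquad\theta=\eps^{-1}\log(2K^2),
\]
is within $\eps$ of this maximum. Its $i$-th derivative in direction $v$ is at most $C\theta^{i-1}(2^D\|v\|_\infty)^i$ for $i\le3$. Compose it with a smooth step function of width $\eps$. Lemma \ref{l:lind} then applies with $\Theta=C_\eps N^22^{3D}$, and the resulting error is at most $C_\eps N^22^{-D}$.

Let $\mu$ be the spectrum of $\pi f_j$, and put
\[
\cM_j^*=\sup_{t\in I_j}\Xi_\mu^{(\nu)}(t)/t .
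\]
The last sum in \eqref{e:Qtilde} has maximum $O(K^{1/2})$ in $L^2$. By the H\"older bound, the largest oscillation of $\xi_\mu$ over a unit cell in $[0,K]^2$ has expectation $O(K^{2/3})$. Hence $\cM_j^*$ differs from the maximum formed with $\widetilde Q_{\pi f_j}$ by $O(2^{2D}K^{-1/3})$ in $L^1$. This is $O(2^{-D})$, because $j\ge10$. Combining these bounds with \eqref{e:indep} and renaming $\eps$, we obtain, uniformly over good $j$,
\begin{equation}\label{e:sandwich}
P\{\cM_j^*>x+\eps\}-C_\eps N^{-2}\le P\{\cM_j^\circ>x\}\le P\{\cM_j^*>x-\eps\}+C_\eps N^{-2}.
\end{equation}

\emph{Step 5: comparing spectra.} Uniformly over good $j$, we have $\pi f_j\to h$ in $L^2$. We claim that the operator of $\pi f_j$ is within $o(1/L)$ of $A_t$ in operator norm, uniformly for $t\in I_j$. Put $s=K_{j-7}$. There are three estimates.

First, $\|A_t-A_s\|\le Cv_j^{1/2}\le CN^{-1/4}$.

Second, if $H(u)\le s$, then
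\[
\E|h(u,X)|\one\{|h(u,X)|>K_{j-6}\}\le Cs/K_{j-6}=C2^{-D}.
\]
By Schur's test, the operator of $f_j$ is within $C2^{-D}$ of $A_s$.

Third, $\pi$ acts on operators by multiplying on both sides with the projection onto functions of mean zero. Since $A1=0$, this changes $A_s$ by at most
\[
2\|A_s1\|\le2\|A\one\{H>s\}\|\le Cs^{-1/2}.
\]

This proves the claim. By Weyl's inequality and Lemma \ref{l:zol}(a), the tail $\Psi(x)$ for the spectrum of $\pi f_j$ is asymptotic to $P\{|\zeta_t|>x\}$, uniformly for $t\in I_j$. Apply Lemma \ref{l:gauss} with $T=(D-G)\log2\le e^{\gamma_0x}$. Since $x\sim L$,
\[
P\{\cM_j^*>x\}\sim\nu L\int_{I_j}P\{|\zeta_t|>x\}\frac{dt}{t},
\]
uniformly over good $j$. The same holds at $x\pm\eps$.

By Step 2, \eqref{e:Lshift} and \eqref{e:sandwich}, we conclude that $\sum_{j\text{ good}}P\{\cM_j^\circ>x\}\to\nu e^{-y}$. The largest term tends to zero by \eqref{e:crude}. Independence now gives \eqref{e:DE}.

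\emph{Step 6: the detectors.} Here $mg_m(k)=k(1+k/m)$. By \eqref{e:far}, the range $k>m$ contributes $O_P(1)$ to $\cT_m^{(\nu)}$.

The ranges $k<N$ and $n/N<k\le n$ consist of $O(L)$ dyadic blocks. On each block, the maxima of $Y^{(\nu)}(k)/k$ and $\Delta_m(k)/k$ have bounded second moments. These ranges therefore contribute $O_P(\sqrt L)=o_P(b_n)$ to both \eqref{e:DE} and \eqref{e:DEmon}.

On $N\le k\le n/N$, summing \eqref{e:Delta} over dyadic blocks gives $\max\Delta_m(k)/k=O_P(N^{-1/2})$. On the same range, $1+k/m=1+O(1/N)$. Since $\max_{k\le n}Y^{(\nu)}(k)/k=O_P(L)$, the two maxima over this range differ by $o_P(1)$. This proves \eqref{e:DEmon}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:explicit}]
By \eqref{e:Lshift} and monotonicity, $b_n-b_n^\circ\to0$ if and only if $\Lambda_n(b_n^\circ)\to1$. Let $\lambda_\ell^\sigma(t)$ be the $\ell$-th largest eigenvalue of $\sigma A_t$. Then $\lambda_\ell^\sigma(t)\le1/2$, so $a_\sigma\le1$ in Lemma \ref{l:zol}(a). A sign with $d_\sigma<d$ is therefore negligible. Discarding $t<e^{\sqrt N}$ as before and substituting $x=b_n^\circ$, we get
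\begin{equation}\label{e:Lcirc}
\Lambda_n(b_n^\circ)=\sum_{\sigma:\,d_\sigma=d}\frac{\kappa_\sigma}{\kappa N}\int_{e^{\sqrt N}}^n\E\exp\Big\{-b_n^\circ\Big(\frac1{a_\sigma(t)}-1\Big)\Big\}\frac{dt}{t}+o(1),
\end{equation}
where $a_\sigma(t)=2\sum_{\ell\le d}\lambda_\ell^\sigma(t)\omega_\ell^2$.

Fix $\sigma$ with $d_\sigma=d$, and let $\mathcal E$ be the eigenspace of $\sigma A$ for the eigenvalue $1/2$. For a unit vector $\phi\in\mathcal E$, put $e_\phi(t)=\E\phi^2\one\{H>t\}$. Let $e(t)$ be the supremum of $e_\phi(t)$ over such $\phi$. The eigenvalue equation gives $\phi^2\le CH$. Hence
\[
\E\phi^2\one\{\phi^2>Ct\}\le e_\phi(t)\le\E\phi^2\one\{\phi^2>\sqrt t\}+t^{-1/2}.
\]
As $\mathcal E$ has finite dimension, \eqref{e:cond} holds on $\mathcal E$ if and only if $e(t)=o(1/\log\log t)$. We next show that, for large $t$,
\begin{equation}\label{e:perturb}
c\,e(t)\le\tfrac12-\lambda_d^\sigma(t)\le\tfrac32e(t).
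\end{equation}

For the upper bound, let $\psi=\phi\one\{H>t\}$. Then
\[
\langle\sigma A_t\phi,\phi\rangle=\langle\sigma A(\phi-\psi),\phi-\psi\rangle\ge\tfrac12-\tfrac32e_\phi(t),
\]
and the min--max principle applies.

For the lower bound, fix a unit vector $\phi\in\mathcal E$. The span of the $d$ leading eigenfunctions of $\sigma A_t$ contains a unit vector $g$ orthogonal to the $(d-1)$-dimensional space $\mathcal E\cap\phi^\perp$. For large $t$ these eigenfunctions have positive eigenvalues, so $g$ vanishes on $\{H>t\}$. Thus $\langle g,\phi\rangle^2\le1-e_\phi(t)$. If $c>0$ is the spectral gap of $\sigma A$ below $1/2$, then
\[
\lambda_d^\sigma(t)\le\langle\sigma Ag,g\rangle\le\tfrac12-c\big(1-\langle g,\phi\rangle^2\big)\le\tfrac12-c\,e_\phi(t).
\]
This proves \eqref{e:perturb}.

If \eqref{e:cond} holds, then $a_\sigma(t)=1-o(1/L)$ uniformly for $t\ge e^{\sqrt N}$. So \eqref{e:Lcirc} tends to one.

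If \eqref{e:cond} fails, then for some $\sigma$ with $d_\sigma=d$ we have $e(n)\ge c/L$ along a subsequence. Since $e$ is nonincreasing, \eqref{e:perturb} gives $a_\sigma(t)\le1-c'\omega_d^2/L$ for $e^{\sqrt N}\le t\le n$. The corresponding expectation in \eqref{e:Lcirc} is at most $\E e^{-c'\omega_d^2/2}<1$ for large $n$. Any other expectation in \eqref{e:Lcirc} is at most one. Hence $\Lambda_n(b_n^\circ)$ does not tend to one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:renyi}]
Write $a=a_m$. The normalised ratio at time $k$ is
\[
\frac{m\cD_m^{(\nu)}(k)}{a}\Big(\frac ka\Big)^{-\beta}\Big(1+\frac km\Big)^{\beta-2}.
\]
By Lemma \ref{l:fclt}(a) and \eqref{e:Delta}, its maximum over $a\le k\le Ta$ converges weakly to $\sup_{1\le t\le T}t^{-\beta}\Xi^{(\nu)}(t)$. Summing over dyadic blocks, its maximum over $Ta<k\le m$ has second moment at most $C_\beta T^{2-2\beta}$. By \eqref{e:far}, the range $k>m$ contributes $O_P((a/m)^{\beta-1})=o_P(1)$. Letting $T\to\infty$ gives the convergence. The same bounds give tightness, so the limit is finite.
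\end{proof}

\begin{proof}[Proof of Theorem \ref{t:delay}]
Let $L=\log\log n$. The identity \eqref{e:decomp} remains valid, and its summands have bounded second moments. Thus $\E\max_{k\le K}m\cD_m^{(\nu)}(k)\le CK^2$. Summing over dyadic blocks gives
\begin{equation}\label{e:early}
\E\max_{2\le k\le\eps L}\cD_m^{(\nu)}(k)/g_m(k)\le C\eps L .
\end{equation}

Now let $K=\lfloor TL\rfloor$ with $T$ fixed. We have $\int h(x,y)\,dF(x)=0$ for $F$-almost all and for $F_*$-almost all $y$. So the first two terms in \eqref{e:decomp} are $O_P(K^2/\sqrt m)$, uniformly for $k\le K$. The pairs in $Q(r,k)$ that involve a pre-change observation contribute $O_P(k_*K)$.

The mean of the degenerate kernel $h$ under $F_*\times F_*$ is $\mathfrak D$. Apply Hoeffding's decomposition under $F_*$, Kolmogorov's inequality and Lemma \ref{l:doob}. The remaining pairs contribute $\mathfrak D(k-\max(r,k_*))_+^2+O_P(K^{3/2})$, uniformly. Hence
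\[
\max_{2\le k\le TL}\big|m\cD_m^{(\nu)}(k)-|\mathfrak D|k^2\big|=o_P(L^2).
\]
So $\cD_m^{(\nu)}(k)/g_m(k)=|\mathfrak D|k+o_P(L)$, uniformly for $\eps L\le k\le TL$. Take $T>1/|\mathfrak D|$, use \eqref{e:early}, and let $\eps\to0$. Since $c_m/L\to1$, we obtain $\tau_m/L\to1/|\mathfrak D|$ in probability.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:retro}]
Let $Q$ now be formed from the training sample, and put $N=\log m$. Direct calculation gives
\[
\frac{k(m-k)}{m-1}\mathfrak R(k)=\Big\{\frac{Q(0,m)}{m-1}-\frac{Q(k,m)}{m-k-1}\Big\}-\frac{Q(0,k)}{k-1}.
\]
By Lemma \ref{l:doob}, the term in braces is $O_P(1)$ uniformly for $k\le m/2$. It is $O_P(N^{-1/2})$ uniformly for $k\le m/N$. As in Step 6 above, the ranges $k<N$ and $m/N<k\le m/2$ contribute $O_P(\sqrt{\log N})$.

Consequently, the maximum over $k\le m/2$ equals $\max_{N\le k\le m/N}|Q(0,k)|/k+o_P(1)$. This variable satisfies \eqref{e:DE} with $\nu=1$ and centring $b_m$. By symmetry, the maximum over $k>m/2$ is approximated by a copy formed from the last $\lfloor m/N\rfloor$ observations. The two copies are independent, which proves the theorem.
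\end{proof}

\begin{proof}[Proof of Corollary \ref{c:euclid}]
We drop the normalisation $2\lambda=1$ and take $h(x,y)=\langle x,y\rangle$. Then $\lambda=1$ has multiplicity $d$, the corresponding eigenfunctions are the linear forms, and $\kappa=e^{-d/2}$. Condition \eqref{e:cond} is equivalent to the stated tail condition.

We have $Q(0,k)=|S_k|^2-\sum_{i\le k}|X_i|^2$, and $\max_{k\le n}|S_k|^2/k\to\infty$ almost surely. The strong law of large numbers therefore gives
\[
\max_{k\le n}|S_k|^2/k=\max_{2\le k\le n}Y^{(1)}(k)/k+d+o_P(1).
\]
By Theorem \ref{t:explicit}, the tail condition is thus equivalent to convergence of
\[
\max_{k\le n}\frac{|S_k|^2}{2k}-L-\frac d2\log L+\log\Gamma(d/2)
\]
to the standard Gumbel law. This is equivalent to the stated limit, because $\sqrt{2L}\sqrt{2(L+z)}=2L+z+o(1)$ for $z=O(\log L)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:calib}]
We have $\log(n/p)=O(\sqrt{\log n})$ and $\log\log p\sim\log\log n$. By \eqref{e:crude} and \eqref{e:Lshift}, it follows that $\Lambda_p(b_n+y)\to e^{-y}$ for every $y$. Hence $b_p-b_n\to0$.

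The $B$ block statistics are independent and identically distributed. By Theorem \ref{t:gumbel}, their common distribution function at $b_n+y$ tends to $\exp(-\nu e^{-y})$. Since $B\to\infty$, Chebyshev's inequality gives the same limit in probability for their empirical distribution function. Therefore $\hat c-b_n\to y_\alpha$ in probability, where $\exp(-\nu e^{-y_\alpha})=1-\alpha$. Both assertions now follow from Theorem \ref{t:gumbel} and Slutsky's lemma.
\end{proof}

\end{document}
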